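\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}

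\begin{document}
\title{Log pairs of complexity less than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown, M\textsuperscript{c}Kernan, Svaldi and Zong showed that log canonical pairs with nef
anti-log canonical divisor and complexity less than one are toric. We give a structure
theorem for complexity less than two, and we extend their theorem to varieties which are
not rationally connected. We also compute the least complexity of a variety of Fano type
from its Cox ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A toric variety of dimension $n$, whose class group has rank $r$, carries a log canonical
anticanonical divisor with $n+r$ components. Shokurov \cite{Shokurov00} predicted that no
variety does better, and that a variety which comes close is toric. In this paper we study
the varieties which miss by a wider margin. We work over $\CC$. The margin is measured by
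the following invariant, taken from \cite{BMSZ18}.

\begin{definition}
Let $(X,\Delta)$ be a proper log pair of dimension $n$. A \textbf{decomposition} of $\Delta$
is a sum $\sum_{i=1}^k a_iS_i\leq\Delta$, with $a_i>0$ and $S_i$ non-zero effective integral
divisors. Its \textbf{complexity} is $c=n+r-d$, where $d=\sum a_i$ and $r$ is the rank of
the span of the $S_i$ modulo algebraic equivalence.
\end{definition}

Suppose that $(X,\Delta)$ is log canonical and $-(K_X+\Delta)$ is nef. The main theorem of
Brown, M\textsuperscript{c}Kernan, Svaldi and Zong \cite[1.2]{BMSZ18} says that $X$ is toric
if $c<1$. We treat the range $c<2$. For a finitely generated subgroup $\Lambda$ of the class
group put
\[
R(X,\Lambda)=\bigoplus_{D\in\Lambda}H^0(X,\OO_X(D)).
\]
The elements of non-zero degree generate a maximal ideal, the \textit{vertex}.

\begin{theorem}\label{t_two}
Let $(X,\Delta)$ be a proper log canonical pair of dimension $n$ with $-(K_X+\Delta)$ nef, and
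let $\sum a_iS_i$ be a decomposition of complexity $c<2$.

If $X$ is not rationally connected then $X$ is an equivariant compactification of an
extension of an elliptic curve by a torus.

If $X$ is rationally connected, let $\Lambda\subset\Cl(X)$ be any subgroup of rank $r$ which
contains the $S_i$. Then $R=R(X,\Lambda)$ is a finitely generated Cohen--Macaulay algebra,
its multiplicity $e$ at the vertex satisfies
\[
e\leq\frac{2}{2-c},
\]
and it is generated by $\dim R+e-1$ homogeneous elements. Moreover, if
$\psi\colon X\dashrightarrow X_S$ is the ample model of $S=\sum S_i$, then one of the
following holds.
\begin{enumerate}
\item $X$ is of Fano type, $\psi$ is a birational contraction, and $X_S$ is a subvariety of
codimension at most $c/(2-c)$ in a projective toric variety. A general surface section of
$\Spec R$ through the vertex has at worst a quotient singularity there.
\item $X$ is of Fano type, $R$ is a polynomial ring, $X_S$ is toric of dimension $n-1$, and
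the general fibre of $\psi$ is a rational curve.
\item $R$ is a polynomial ring, $X_S$ is toric of dimension $n-1$, and the general fibre of
$\psi$ has genus one.
\end{enumerate}
\end{theorem}

The complexity is at least the dimension $z$ of the base of the maximal rationally connected
fibration, cf.\ \cite[1.6]{BMSZ18}. So the hypothesis $c<1$ can only hold when $z=0$. Our
second result is the form which \cite[1.2]{BMSZ18} takes for arbitrary $z$.

\begin{theorem}\label{t_torus}
Let $(X,\Delta)$ be a proper log canonical pair of dimension $n$ with $-(K_X+\Delta)$ nef. Let
$X\dashrightarrow Z$ be the maximal rationally connected fibration, let $z=\dim Z$, and let
$\sum a_iS_i$ be a decomposition of complexity $c<z+1$.

Then $c\geq z$, and a torus of dimension $n-z$ acts faithfully on $X$, with a dense orbit in
the general fibre. If $D$ is the sum of the invariant prime divisors which dominate $Z$, then
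$D\geq\lfloor\Delta\rfloor$ and at most $\lfloor 2(c-z)\rfloor$ components of $D$ are not among
the $S_i$. If $z=1$ then $X$ is an equivariant compactification of an extension of an
elliptic curve by this torus.
\end{theorem}

For $z=0$ this gives a new proof of \cite[1.2]{BMSZ18}. (The first arXiv version of that paper
asks $D$ to contain every component of coefficient greater than $1/2$. Three points of
coefficient $2/3$ on $\PP^1$ show that this is too much to ask.)

For varieties of Fano type we can compute the least complexity, however large it is.

\begin{definition}
The \textbf{absolute complexity} of $(X,\Delta)$ is $n+\rho$ minus the sum of the coefficients
of $\Delta$, where $\rho$ is the rank of the group of all Weil divisors modulo algebraic
equivalence. As $(X,\Delta)$ ranges over the log canonical pairs with $-(K_X+\Delta)$ nef, let
$\gamma(X)$ be the infimum of the absolute complexities and let $c(X)$ be the infimum of the
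complexities of all decompositions.
\end{definition}

\begin{theorem}\label{t_formula}
Let $X$ be a $\QQ$-factorial projective variety of Fano type and let $Y=\Spec\Cox(X)$. For a
subgroup $\Lambda\subset\Cl(X)$ let $\mm_\Lambda$ be the ideal generated by the homogeneous
elements with degree in $\Lambda\setminus\{0\}$, and let $\mm$ be the ideal of the vertex. Then
\[
\gamma(X)=n+\rho-\lct(Y,\mm),\qquad
c(X)=\inf_\Lambda\bigl(n+\rank\Lambda-\lct(Y,\mm_\Lambda)\bigr).
\]
\end{theorem}

Here the threshold of the zero ideal is zero.

\begin{corollary}\label{c_ade}
A proper variety $X$ satisfies $\gamma(X)<2$ if and only if its class group and Cox ring are
finitely generated and the vertex of $\Spec\Cox(X)$ is a smooth or a compound Du Val point. The
type of the vertex determines $\gamma(X)$:
\[
\begin{array}{c|cccccc}
\text{vertex}&\text{smooth}&cA&cD&cE_6&cE_7&cE_8\\ \hline
\gamma(X)&0&1&3/2&5/3&7/4&11/6
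\end{array}
\]
\end{corollary}

All six values occur. By \cite[1.8]{BMSZ18}, a variety with $\gamma(X)<3/2$ has a rational cover
which is \'etale in codimension one, and the authors suggest that a rational cover might exist
whenever $\gamma(X)<2$. In \S\ref{s_example} we show that, for covers which are \'etale in
codimension one, this fails already at $3/2$.

The closest earlier work is that of Enwright, Li and Y\'a\~nez \cite{ELY25}. They prove that a
projective variety with a pair of \textit{absolute} complexity less than two is of Fano type and
that its Cox ring is at worst compound Du Val. This is the projective case of the forward
implication in \eqref{c_ade}, and it corresponds to the case $r=\rho$ of \eqref{t_two}. They also
establish the column $cA$ of the table, give examples with $\gamma(X)=3/2$, and ask which values
$\gamma$ can take. For the complexity used in \eqref{t_two} they show that rationally connected
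Calabi--Yau pairs of index one with $c\leq1$ are of cluster type. Moraga and Svaldi \cite{MS21}
prove a relative version of \cite[1.2]{BMSZ18} in complexity zero. Results in the direction of
\eqref{t_torus}, which use the reduced part of the boundary, are due to Druel and Lo Bianco
\cite{DLB20} and to Zhu \cite{Zhu25}. Pearson \cite{Pearson26} uses the $F$-pure threshold of
$\mm$ to bound a related invariant.

Here are some examples which show that the bounds are sharp.

\begin{example}
Let $X=\mathbb{F}_e$, $e\geq2$, with negative section $\sigma$, and let $S_1$, $S_2$ be general
sections disjoint from $\sigma$. If $\Delta=(1-2/e)\sigma+S_1+(2/e)S_2$ then $(X,\Delta)$ is log
canonical and $K_X+\Delta\equiv0$. The decomposition $S_1+(2/e)S_2$ has complexity $2-2/e$. The
ring $R$ is the homogeneous coordinate ring of the cone over a rational normal curve of degree
$e$, so equality holds in the bound on the multiplicity. The decomposition $S_1$ has complexity
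two and gives the same ring, so there is no bound when $c=2$.
\end{example}

\begin{example}
Two fibres of a ruling of $\PP^1\times\PP^1$ give case (2) of \eqref{t_two}, with $c=1$. For case
(3), divide $E\times\PP^1$, where $E$ is an elliptic curve, by $(x,t)\mapsto(-x,-t)$, and take the
images of $t=0$ and $t=\infty$. Again $c=1$. This surface is rational but not of Fano type.
\end{example}

\begin{example}
A smooth quadric threefold with three general hyperplane sections has complexity one, and its
maximal torus has dimension two. Its product with an abelian variety of dimension $z$ shows that
\eqref{t_torus} fails for $c=z+1$.
\end{example}

We now outline the proofs. In \cite{BMSZ18} the theorem is read off from the singularity at the
vertex of the Cox ring, once $X$ is known to be of Fano type and the $S_i$ are known to span the
class group. Both facts can fail for $c\geq1$, and the ring $R$ need not be Gorenstein. We
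therefore start from the torsor $\hat X$ whose ring of functions is $R$. In \S\ref{s_rank} we use
the MMP to compactify $\hat X$ by essentially one divisor $B$, to which every $S_i$ is
proportional. This is a version, in several variables, of the $\PP^1$-bundle construction of
\cite[\S3]{BMSZ18}. The base locus of $B$ lies on $B$ and on every $S_i$, so log canonicity bounds
its dimension by $c-1$. If $c<2$ it is finite, and so $B$ is semiample. This gives finite
generation, and we then cut down to a surface; see \S\ref{s_finite}.

In \S\ref{s_torus} we run the same argument over $Z$. It shows that $\hat X$ agrees in codimension
one with a bundle of affine spaces. To split this bundle we show that certain Jacobian determinants
have no zeroes, using the positivity of relative canonical divisors. Finally, \eqref{t_formula}
comes from the summation formula for multiplier ideals; see \S\ref{s_cox}.

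\section{Preliminaries}

\subsection{Notation and conventions}

Our terminology is that of \cite{KM98}. Varieties are normal, $n\geq1$, and boundaries have real
coefficients. Rational connectedness, and the maximal rationally connected fibration, always refer
to a resolution. We write $N_\sigma$, $P_\sigma$ and $\sigma_E$ for Nakayama's Zariski
decomposition and its coefficients, absolute or relative \cite[Ch.~III]{Nakayama04}.

Let $X$ be proper and let $\pi\colon W\to X$ be a resolution with $W$ projective. The real vector
space $\NS(X)$ of Weil divisors modulo algebraic equivalence is the quotient of $N^1(W)$ by the span
of the exceptional divisors.

We call $(W,\Gamma)$ \textit{admissible over} $X$ if $\Gamma$ has simple normal crossing support and
coefficients at most one, $\pi_*\Gamma\geq0$, and $-(K_W+\Gamma)$ is nef. We identify such a pair with
its crepant pullbacks, and we call it klt if its coefficients are less than one. These are the
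generalised Calabi--Yau pairs of \cite{BZ16}. If $X$ is $\QQ$-factorial then, by negativity of
contraction, the log discrepancies of $(X,\pi_*\Gamma)$ are at least those of $(W,\Gamma)$.

We say that $X$ is of \textit{Fano type} if there is a klt admissible pair with $-(K_W+\Gamma)$ big.
If $X$ is projective this is the usual notion: write $-(K_W+\Gamma)\sim_\RR\pi^*A+G$, with $A$ ample,
$G\geq0$ and $(W,\Gamma+G)$ sub-klt, and push forward.

\subsection{Birational geometry}

Let $W\to S$ be a projective contraction with $W$ smooth. A vertical divisor $D$ is \textit{very
exceptional} if every prime divisor of $S$ is the image of a prime divisor outside $\Supp D$. We use
the following form of \textit{negativity} \cite[3.3]{Birkar12}: if $D$ is very exceptional and is
non-negative on the very general contracted curves in each of its components, then $D\leq0$. The
condition on curves holds if $\sigma_E(D)=0$ for every component $E$.

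\begin{lemma}\label{l_cone}
Let $\pi\colon W\to X$ be a resolution of a proper variety, with $W$ projective.
\begin{enumerate}
\item A pseudo-effective exceptional divisor is effective.
\item The image of the pseudo-effective cone in $\NS(X)$ is closed and contains no line. A non-zero
effective divisor on $X$ is non-zero in $\NS(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal M$ be the set of pseudo-effective classes $D$ with $\sigma_E(D)=0$ for every exceptional
$E$. It is a closed convex cone, as $\sigma_E$ is convex and lower semicontinuous. By negativity it meets
the span of the exceptional divisors only in zero. If $D$ is pseudo-effective then
$D-\sum\sigma_E(D)E\in\mathcal M$, where the sum is over the exceptional divisors. This gives (1), and
shows that $D=N_\sigma(D)$ in that case. It also shows that the cone in (2) is the image of $\mathcal M$,
which is closed and contains no line. Finally, if an effective divisor $D'$ with no exceptional components
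is numerically equivalent to an exceptional divisor $D$, then $D'\geq N_\sigma(D)=D\geq0$. Hence $D=0$ and
$D'=0$.
\end{proof}

The next result is in the spirit of \cite{Zhang05}.

\begin{lemma}\label{l_vertical}
Let $(W,\Gamma)$ be admissible over $X$, and let $\alpha\colon X\dashrightarrow Z$ be a dominant map with
connected fibres to a smooth projective variety with $K_Z$ pseudo-effective.
\begin{enumerate}
\item If the valuation of a prime divisor $P$ over $X$ restricts to $l$ times the valuation of a prime
divisor over $Z$, then the log discrepancy of $P$ is at least $l$. In particular, all components of
$\pi_*\Gamma$ and all log canonical places are horizontal.
\item $\alpha^*K_Z$ is zero in $\NS(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\alpha\colon W\to Z$ is a morphism and, for (1), that $P$ is a divisor on $W$ which
dominates a divisor on $Z$. Let $G=\sum(l_E-1)E$, where $E$ ranges over the prime divisors which dominate
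a divisor of $Z$, and $l_E$ is the multiplicity of $E$ in the pullback of that divisor.

By \cite[3.4]{CP19}, if $\Psi$ is a rational simple normal crossing boundary and $K_W+\Psi$ is
pseudo-effective, then $K_{W/Z}+\Psi^h-G$ is pseudo-effective, where $\Psi^h$ is the horizontal part. It is
enough for $K_W+\Psi$ to be big on the general fibre, since we may add to $\Psi$ the pullback of a general
sufficiently ample divisor.

Write $\Gamma=\Gamma^+-\Gamma^-+\Gamma^v$, where $\Gamma^v$ is vertical and $\Gamma^\pm\geq0$ are horizontal
with no common component. Put $M=-(K_W+\Gamma)$. Take $\Psi\equiv\Gamma^++M+A$, with $A$ ample, and let $A$
tend to zero. We find that $E_0-\alpha^*K_Z$ is pseudo-effective, where $E_0=\Gamma^--\Gamma^v-G$. As
$\Gamma^-$ is exceptional,
\[
(E_0-\alpha^*K_Z)+\alpha^*K_Z+\pi_*(\Gamma^v+G)=0\qquad\text{in }\NS(X).
\]
By \eqref{l_cone} all three terms vanish. This gives (2) and shows that $E_0$ is exceptional. Since $E_0$ is
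pseudo-effective it is effective, and its coefficient along $P$ gives (1).
\end{proof}

\begin{lemma}\label{l_regular}
Suppose that a connected algebraic group acts birationally on a proper variety $X$. If the induced vector
fields are regular in codimension one then the action is regular.
\end{lemma}
\begin{proof}
The vector fields extend to $X$ by normality. As $X$ is compact they integrate to a holomorphic action of the
universal cover of the group. This agrees with the birational action on an open set, and hence wherever the
latter is defined. A rational map which is holomorphic is a morphism.
\end{proof}

\subsection{Local complexity}

We make repeated use of \cite[18.22]{Kollaretal}, in the following form, which is obtained by cutting with
general hyperplanes.

\begin{lemma}\label{l_count}
Let $(V,\sum b_iD_i)$ be a $\QQ$-factorial log canonical pair, where $b_i\geq0$ and the $D_i$ are effective
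integral divisors. If every $D_i$ contains the subvariety $C$, then $\sum b_i$ is at most the codimension of
$C$.
\end{lemma}

The next lemma extends \cite[2.4.3]{BMSZ18}. We do not assume that $K_Y$ is $\QQ$-Cartier.

\begin{lemma}\label{l_local}
Let $(y\in Y,\Theta+\sum a_i\dv f_i)$ be a klt germ of dimension $m$, where $\Theta\geq0$, $f_i\in\mm_y$,
$a_i>0$ and $\sum a_i=m-c$.
\begin{enumerate}
\item If $c<2$ and $m\geq2$ then a general surface section through $y$ has at worst a quotient singularity.
The multiplicity $e$ of $Y$ is at most $2/(2-c)$ and the embedding dimension is $m+e-1$.
\item If this surface has a Du Val singularity, and $h$ is the largest coefficient of its fundamental cycle,
then $c\geq2-1/h$.
\item If $c<1$ then $Y$ is smooth and some $m-1$ of the $f_i$ are part of a system of coordinates.
\end{enumerate}
\end{lemma}
\begin{proof}
The triple $(Y,\Theta,\mm_y^{m-c})$ is klt. Suppose that $m\geq3$ and let $G$ be the divisor of a general
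element $g$ of $\mm_y$. By Bertini's theorem on a log resolution, $(Y,\Theta+G,\mm_y^{m-1-c})$ is plt. So $G$
is normal, and adjunction gives a klt triple $(G,\Theta_G,\mm_y^{m-1-c})$. As $Y$ is Cohen--Macaulay,
$\OO_G=\OO_Y/(g)$. Thus the multiplicity is unchanged and the embedding dimension drops by one.

So we may assume that $Y$ is a surface and $(Y,\mm_y^t)$ is klt, where $t=2-c$. Then $y$ is a quotient
singularity. If it is smooth then $t<2$ and (1) holds. Otherwise let $C$ be the fundamental cycle on the
minimal resolution $Y'$. By \cite{Artin66}, $\mm_y\OO_{Y'}=\OO_{Y'}(-C)$, $C^2=-e$, $K_{Y'}\cdot C=e-2$, and the
embedding dimension is $e+1$. Let $K_{Y'}+E$ be the pullback of $K_Y$. The coefficients of $E+tC$ are at most
one, which gives (2). It also gives $C-E-tC\geq0$. As $-C$ is nef over $Y$,
\[
0\leq-C\cdot(C-E-tC)=e(1-t)+(2-e)=2-te.
\]
This is (1).

If $c<1$ then $e=1$, so $Y$ is smooth; this is also clear if $m=1$. Suppose that the linear parts of the $f_i$
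lie in the span of $m-2$ coordinates. The monomial valuation with weights $(1,\dots,1,\frac12,\frac12)$ has log
discrepancy $m-1$ and value at least one on every $f_i$. Then $m-c\leq m-1$, a contradiction.
\end{proof}

\section{Reduction to rank one}\label{s_rank}

In \S\S\ref{s_rank}--\ref{s_finite}, $(X,\Delta)$ is a proper log canonical pair, $M=-(K_X+\Delta)$ is nef, and
$\sum_{i=1}^k a_iS_i$ is a decomposition with $k\geq1$. We also write $M$ for its pullbacks.

Fix a subgroup $\Lambda\subset\Cl(X)$ of rank $r$ which contains no non-zero algebraically trivial class, and
such that every $S_i$ is algebraically equivalent to an element of $\Lambda$. Such a subgroup exists because the
algebraically trivial classes form a divisible group. This group is zero if $X$ is rationally connected.

Let $H=\Hom(\Lambda,\mathbb G_m)$ and let $\hat X$ be the $H$-torsor over the smooth locus of $X$ associated to
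$\Lambda$, so that $\OO(\hat X)=R(X,\Lambda)$. The torsion subgroup of $\Lambda$ defines a finite Galois cover
$\tilde X\to X$, \'etale in codimension one. The pullbacks to $\tilde X$ of the pair and of the decomposition
satisfy the same hypotheses and have the same complexity. In codimension one, $\hat X$ is a torsor over
$\tilde X$ under the identity component $H_0$ of $H$. It is associated to the image
$\Lambda_0\simeq\mathbb Z^r$ of $\Lambda$ in $\Cl(\tilde X)$. We write $S_i$ also for its inverse image in
$\hat X$, and for the strict transform of this divisor on birational models.

By \eqref{l_cone}, the linear forms on $\Lambda_0\otimes\RR\subset\NS(\tilde X)$ which are positive on all
non-zero pseudo-effective classes form a non-empty open cone. This cone contains a basis of the dual lattice. So
$\Lambda_0$ has a basis in which every non-zero pseudo-effective class has positive coordinates. Let
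$X'\to\tilde X$ be a log resolution with $X'$ projective, and lift this basis to divisors $L_1,\dots,L_r$ on
$X'$. For $u\in\RR^r$ put $L_u=\sum u_jL_j$ and $|u|=\sum u_j$. Let
\[
W_0=\PP\bigl(\OO_{X'}\oplus\OO_{X'}(L_1)\oplus\dots\oplus\OO_{X'}(L_r)\bigr).
\]
This variety is birational to $\hat X$. It has coordinate hyperplanes $B,B_1,\dots,B_r$, and rational functions
$t_j$ with $\dv t_j=B_j-B+L_j$. Let $\Delta_0$ be the sum of $B+\sum B_j$ and the inverse image of the crepant
pullback of $\Delta$ to $X'$. Then $K_{W_0}+\Delta_0+M\sim_\RR0$. We denote the log discrepancies of
$(W_0,\Delta_0)$ by $a(v)$. They are non-negative.

Let $u_i\in\mathbb Z^r_{>0}$ be the coordinates of $S_i$ and let $w_i=|u_i|$. Lift $S_i$ to a divisor $S_i'$ on
$X'$ which is algebraically equivalent to $L_{u_i}$, and put
\[
\Phi_i=S_i'-L_{u_i}+\dv t^{u_i}=S_i'+\sum_ju_{ij}B_j-w_iB.
\]
This divisor is invariant and algebraically trivial. Let $\mathcal L$ be the set consisting of $0$, the divisors
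$\pm\Phi_i$, and the divisors of finitely many $H_0$-homogeneous elements of $\OO(\hat X)$. Unless we say
otherwise there are none of the last kind. Let $\Sigma$ be the set of divisorial valuations
\[
\Sigma=\{\,v\mid a(v)=0\text{ and }v(\Phi)\geq0\text{ for all }\Phi\in\mathcal L\,\}.
\]

Choose an equivariant log resolution $W\to W_0$ of all these divisors such that, if
$N=-\min_{\Phi\in\mathcal L}\Phi$ on $W$, then the effective divisors $N+\Phi$ have no common point. Then $N$ is
effective and nef. Its support contains $B$, the $B_j$ and the $S_i$, and no other divisor of $\hat X$. Let
$\Delta_W$ be the crepant pullback of $\Delta_0$. Fix $\epsilon>0$ so small that
\[
\Gamma=\Delta_W-\epsilon N
\]
has positive coefficients along $B$ and the components of the $S_i$. Then $-(K_W+\Gamma)\sim_\RR M+\epsilon N$ is
nef, and $\Sigma$ is the set of log canonical places of $(W,\Gamma)$.

\begin{lemma}\label{l_rigid}
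Let $F\geq0$ be a divisor on $W$ whose support contains neither $B$ nor any divisor of $\hat X$. Then
$N_\sigma(F)=F$.
\end{lemma}
\begin{proof}
Let $P=P_\sigma(F)$, so that $0\leq P\leq F$. Its pushforward to $W_0$ is
\[
P_0=\sum b_jB_j+E\equiv|b|B-L_b+E,
\]
where $b_j\geq0$ and $E$ is the pullback of a divisor on $X'$ which is exceptional over $\tilde X$. The class of
$P_0$ is a limit of movable classes. If $G$ is a divisor on $X'$, the space of sections of $\beta B+G$ is the sum
of the spaces $H^0(X',G+L_u)t^u$ with $u\geq0$ and $|u|\leq\beta$, and the summands with $u_j>0$ vanish on $B_j$.
Passing to the limit, for each $j$ we find $u\geq0$ with $u_j=0$ such that $L_{u-b}+E$ is pseudo-effective. By our
choice of basis $-b_j\geq0$.

Hence $P_0=E$. Negativity for $W_0\to\tilde X$ gives $P_0=0$, and negativity for $W\to W_0$ then gives $P=0$.
\end{proof}

\begin{proposition}\label{p_model}
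There is an $H_0$-equivariant birational contraction $W\dashrightarrow V$ to a $\QQ$-factorial klt projective
variety of dimension $n+r$, with the following properties.
\begin{enumerate}
\item The prime divisors of $V$ are $B$, the prime divisors of $\hat X$, and finitely many further elements of
$\Sigma$.
\item $(W,\Delta_W)$ and $(W,\Gamma)$ are admissible over $V$. The pushforward of $\Delta_W$ is
\[
\Delta_V=B+\sum a_iS_i+\Theta,
\]
where $\Theta\geq0$ contains, with coefficient one, every divisor of $V$ which lies in $\Sigma$.
\item $S_i-w_iB$ is the pushforward of $\Phi_i$. In particular $S_i\equiv w_iB$.
\item The centre of any $v\in\Sigma$ is not contained in $B$, and it is a component of an intersection of divisors
of $V$ which lie in $\Sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the finitely many prime divisors of $W$ other than $B$, the divisors of $\hat X$ and the elements of
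$\Sigma$. Their coefficients in $\Gamma$ are less than one. So there is a divisor $F\geq0$ with exactly these
components such that $\Gamma+F$ is a boundary. Let $A$ be a small ample divisor. By \eqref{l_rigid},
$N_\sigma(F+A)$ has the same support as $F$. We have
\[
F+A\sim_\RR K_W+(\Gamma+F)+(M+\epsilon N+A),
\]
and the last term is ample. By \cite{BCHM10} we may run an $(F+A)$-MMP which ends with a $\QQ$-factorial klt
variety $V$, and which contracts exactly the components of $F$. It is equivariant as $H_0$ is connected. This
gives (1), (2) and (3).

The MMP is an isomorphism on the complement of $\Supp F$, which contains the stable base locus of $F+A$. The centre
of $v\in\Sigma$ on $W$ is a stratum of the components of $\Gamma$ of coefficient one, so it lies in neither $F$ nor
$B$. This gives (4).
\end{proof}

We write $M_V$ for the pushforward of $M$ to $V$. We will often grade functions by their total degree in
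$t_1,\dots,t_r$. A homogeneous function of total degree $w$ has a pole of order exactly $w$ along $B$.

\section{Bundles of affine spaces}\label{s_torus}

In this section $\alpha\colon\tilde X\dashrightarrow Z$ is the maximal rationally connected fibration of
$\tilde X$, $z=\dim Z$, and we assume that $c<z+1$. Put $m=n+r-z$, so that $d=m-(c-z)>m-1$.

We choose $Z$ smooth and projective, and such that every vertical prime divisor of $\tilde X$ dominates a divisor
of $Z$. We choose $X'$ to dominate $Z$. By \cite{GHS03,BDPP13}, $Z$ is not uniruled and $K_Z$ is pseudo-effective.
As $\Pic^0(X')=\Pic^0(Z)$, each $\Phi_i$ is linearly equivalent to the pullback of an element of $\Pic^0(Z)$.

\begin{lemma}\label{l_bundle}
We have $c\geq z$ and $\Sigma=\varnothing$. Moreover there are an open subset $Z^0\subset Z$ and a Zariski locally
trivial bundle $\alpha\colon Y\to Z^0$ of positively graded affine spaces $\mathbb A^m$, such that $Y$, $\hat X$ and
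$V\setminus B$ are equivariantly isomorphic in codimension one. The intersection of the $S_i$ in $Y$ is the zero
section. If $z=1$ then $Z^0=Z$ is an elliptic curve.
\end{lemma}
\begin{proof}
Let $Z^0$ be the complement of the finitely many prime divisors which are not dominated by a divisor of $\tilde X$.
If $z=1$ then a fibre is non-zero in $\NS(\tilde X)$, so $Z^0=Z$, and $Z$ is elliptic by (2) of \eqref{l_vertical}.
By \eqref{l_vertical}, applied to $V$, the elements of $\Sigma$ are horizontal.

We first make $V$ projective over $Z^0$. As $V$ is klt, the fibres of a resolution of $V$ are rationally chain
connected \cite{HM07}. As $Z$ is not uniruled, it follows that $V\dashrightarrow Z$ is a proper morphism over a dense
open subset of $Z$. Let $F$ be as in the proof of \eqref{p_model}. Pull it back to a common resolution of $W$ and $V$,
and let $P$ be the positive part of its Zariski decomposition over $Z^0$. Then $P\geq0$ is exceptional over $V$.
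Negativity over $V$ shows that $P$ is vertical. It is then very exceptional over $Z^0$, so $P=0$. Therefore, for small
$A$, the $(F+A)$-MMP over $Z^0$ also contracts exactly the components of $F$. It ends with a $\QQ$-factorial klt
variety $V'$, projective over $Z^0$, which has the same prime divisors as $V$.

The log discrepancies of $(V',\Delta_V)$ are at least $a(v)$. By \eqref{l_vertical}, $(V',\Delta_V+\alpha^*Q)$ is log
canonical over the generic point of any prime divisor $Q\subset Z^0$. We apply generic smoothness on a log resolution,
and remove from $Z^0$ a subset of codimension at least two. Then through every $t\in Z^0$ there are divisors
$G_1,\dots,G_z$ such that $(V',\Delta_V+\sum\alpha^*G_j)$ is log canonical near the fibre over $t$. Since
$d+z>\dim V'-1$, \eqref{l_count} shows that:
\begin{itemize}
\item[$(\dagger)$] $\bigcap S_i$ is finite over $Z^0$, and it meets neither $B$ nor any divisor in $\Sigma$.
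\end{itemize}

Locally over $Z^0$ we have $S_i-w_iB=\dv f_i$, with $f_i$ homogeneous. So $B$ is semiample over $Z^0$, and there is a
projective contraction $\phi\colon V'\setminus B\to Y$ with $Y$ affine over $Z^0$. A function on $V'\setminus B$ of
total degree at most zero has no pole along $B$, so it comes from $Z^0$. The same holds over open subsets of $Z^0$.
Thus $Y$ is positively graded over $Z^0$, and every non-empty invariant closed subset meets the zero section.

The inverse image of the zero section lies in $\bigcap S_i$. In particular this intersection is not empty, and
\eqref{l_count} gives $c\geq z$. A divisor in $\Sigma$ is invariant, so it would meet $\bigcap S_i$. Hence
$\Sigma=\varnothing$, by $(\dagger)$ and (4) of \eqref{p_model}. The locus in $Y$ over which $\phi$ is not finite is
closed and invariant, and it misses the zero section. So $\phi$ is an isomorphism. As $\bigcap S_i$ is invariant and
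finite over $Z^0$, it is the zero section.

Finally, apply (3) of \eqref{l_local} to $(1-\delta)(\sum a_iS_i+\sum\alpha^*G_j)$, for small $\delta>0$. It shows that
$Y$ is smooth along the zero section. Locally on $Z^0$, lift a homogeneous basis of the conormal bundle to $m$
homogeneous functions. They generate the coordinate ring of $Y$ over that of $Z^0$, which is therefore a polynomial
ring.
\end{proof}

\begin{lemma}\label{l_flat}
Suppose that $E+sM_V\equiv\beta B$ on $V$, where $E\geq0$, $s\geq0$ and $\beta\in\RR$. Then $E$ has no vertical
component.
\end{lemma}
\begin{proof}
As $\Sigma=\varnothing$, the pair $(W,\Gamma)$ is klt. Replace it by its crepant pullback to a high enough resolution
$g\colon W\to V$, and put
\[
\Gamma'=\Gamma+\eta\bigl(g^*(E+sM_V-\beta B)-sM\bigr).
\]
Then $-(K_W+\Gamma')\equiv(1+\eta s)M+\epsilon N$ is nef, and $g_*\Gamma'=g_*\Gamma+\eta E-\eta\beta B$. Recall that $B$
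has positive coefficient in $\Gamma$. So $(W,\Gamma')$ is admissible over $V$ for small $\eta>0$, and we may apply
\eqref{l_vertical}.
\end{proof}

Let $P_1,\dots,P_s$ be the divisors on $Y$ which are the inverse images of the components of $\lfloor\Delta\rfloor$.

\begin{proposition}\label{p_split}
$Y$ is the total space of a direct sum of $m$ line bundles on $Z^0$, in such a way that the coordinate hyperplanes
$D_1,\dots,D_m$ are $H$-invariant. They include $P_1,\dots,P_s$, and at most $\lfloor2(c-z)\rfloor$ of them are not
among the $S_i$. If $z=1$ then the line bundles have degree zero.
\end{proposition}
\begin{proof}
We first choose coordinates on the generic fibre $\mathbb A^m$. The inverse image of each component of $\Delta$ is
horizontal and invariant, so it passes through the origin. The sum of the coefficients of $\Delta$ is greater than
$m-1$, while a log canonical divisor on $\mathbb A^m$ has multiplicity at most $m$. Hence $P_1$ is smooth at the origin.
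Restricting to $P_1$ and repeating the argument, we see that the equations of $P_1,\dots,P_s$ have independent linear
parts.

Let $f_i$ be the equation of $S_i$. To the equations of the $P_j$ add some of the $f_i$, so as to obtain a basis of the
span of the linear parts of all of these equations. Complete this set to a system of homogeneous coordinates by adding
$q$ more functions. Let $p$ be the number of the $P_j$ which are not among the $S_i$. We claim that
\[
p+q\leq2(c-z).
\]
Let $v$ be the monomial valuation with weight $1/2$ on the last $q$ coordinates and weight one on the others. Let $\mu_i$
be the sum of the coefficients in $S_i$ of the $p$ divisors just counted. Then $v(S_i)\geq1+\mu_i/2$. Indeed, if
$\mu_i=0$ this holds by the choice of coordinates; if $\mu_i=1$ then $S_i$ has a further component; and if $\mu_i\geq2$
then $v(S_i)\geq\mu_i$. Each $P_j$ has coefficient one in $\sum a_iS_i+\Theta$, so
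\[
m-q/2\geq v\Bigl(\sum a_iS_i+\Theta\Bigr)\geq d+p/2.
\]
This proves the claim.

In particular $p+q\leq1$. After renumbering, the coordinates are $f_1,\dots,f_{m-1},x$. If $q=0$ then $x$ is the equation
of some $S_i$ or $P_j$. If $q=1$ then every $P_j$ is one of $S_1,\dots,S_{m-1}$, and we are free to change $x$.

We now show that these coordinates extend over $Z^0$. Each $f_i$ is a section of the pullback of a line bundle
$\lambda_i\in\Pic^0(Z)$. The relative canonical bundle of $Y$ is the pullback of a line bundle $\omega$ on $Z^0$. Put
$\lambda=\omega\otimes\lambda_1\otimes\dots\otimes\lambda_{m-1}$. For any line bundle $\nu$ on $Z^0$, the relative
Jacobian
\[
\partial g=df_1\wedge\dots\wedge df_{m-1}\wedge dg
\]
takes sections of $\alpha^*\nu$ to sections of $\alpha^*(\nu\otimes\lambda)$. On the generic fibre it is a non-zero
multiple of $\partial/\partial x$.

Since $\bigcap S_i$ is the zero section, some $f=f_i$ does not vanish on the $x$-axis. As $f$ is homogeneous, it is a
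polynomial in $x$, of degree $l\geq1$ say, whose leading coefficient lies in $\CC(Z)$. So $\partial^lf$ is a non-zero
section of $\lambda_i\otimes\lambda^{l}$ on $Z^0$. Let $J$ be the pullback to $V$ of its divisor of zeroes. By (2) of
\eqref{l_vertical}, $\alpha^*K_Z\equiv0$ on $V$. Hence, modulo multiples of $B$,
\[
J\equiv lK_V\equiv-l(\Theta+M_V).
\]
By \eqref{l_flat}, $J=0$.

If $q=1$ we replace $x$ by $\partial^{l-1}f$, and then $\partial x$ has no zeroes. If $q=0$ then $x$ is a section of the
pullback of a line bundle on $Z^0$, whose divisor $D_m$ is some $S_i$ or $P_j$. The divisor $J'$ of $\partial x$ is
vertical, and $J'\equiv K_V+D_m$ modulo $B$. Modulo $B$, this class is $-\Theta-M_V$ if $D_m=S_i$, and it is
$-(\Delta_V-P_j)-M_V$ if $D_m=P_j$. So $J'=0$ by \eqref{l_flat}.

In both cases $f_1,\dots,f_{m-1},x$ are coordinates on every fibre, which gives the splitting. As $\partial x$ has no
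zeroes, $x$ is a section of $\alpha^*\lambda^{-1}$. If $z=1$ then $\deg\lambda=0$, because $J=0$.

The group $H$ acts on $\hat X$, preserving the subfield $\CC(Z)$ and the divisors $S_i$ and $P_j$. So it acts
semilinearly on the coordinate ring of the generic fibre. It preserves the equations of these divisors, and therefore
$\partial$, up to factors in $\CC(Z)$. Hence every $D_j$ is $H$-invariant.
\end{proof}

\section{Finite generation}\label{s_finite}

In this section $X$ is rationally connected and $c<2$. Then $S_i\in\Lambda$, and we may choose $S_i'$ so that
$\Phi_i=\dv f_i$, where $f_i$ is a homogeneous element of $R=R(X,\Lambda)$.

\begin{lemma}\label{l_finite}
The divisor $B$ is semiample, so that there is a projective contraction
\[
\phi\colon V\setminus B\to Y=\Spec\OO(V\setminus B).
\]
The fibre over the vertex has dimension at most one. Every $P\in\Sigma$ is a divisor on $V$, and there is an
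$H_0$-homogeneous function $g_P$ on $V\setminus(B\cup P)$ with a pole along $P$.

For a suitable choice of $\mathcal L$ we have $Y=\Spec R$. In particular $R$ is finitely generated.
\end{lemma}
\begin{proof}
We have $d>\dim V-2$. By \eqref{l_count}, $\bigcap S_i$ has dimension at most one. It meets $B$, and each divisor in
$\Sigma$, in a finite set, and it misses the intersection of any two divisors in $\Sigma$.

As $S_i\sim w_iB$, the stable base locus of $B$ is finite. A line bundle whose base locus is finite is semiample, by the
theorem of Zariski and Fujita \cite{Fujita83}. This gives $\phi$. As in the proof of \eqref{l_bundle}, $Y$ is positively
graded. The fibre over the vertex lies in $\bigcap S_i$, and it meets every non-empty invariant closed subset of
$V\setminus B$. By (4) of \eqref{p_model}, every $P\in\Sigma$ is therefore a divisor on $V$.

The fibre of $P\setminus B\to Y$ over the vertex is finite and non-empty, so $P$ is generically finite over its image.
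Either $\phi$ is birational and does not contract $P$, or the general fibre of $\phi$ is a curve and $P$ is horizontal. In
both cases $\phi_*\OO(lP)\neq\OO_Y$ for large $l$. As $Y$ is affine, we obtain $g_P$.

If $P$ is not a divisor of $\hat X$ then $g_P\in R$. Add the divisors of these finitely many functions to $\mathcal L$ and
repeat the construction. The new set $\Sigma$ is contained in the old one and consists of divisors of $\hat X$. So the new
$V\setminus B$ is isomorphic to $\hat X$ in codimension one, and $\OO(V\setminus B)=R$.
\end{proof}

From now on we make this choice of $\mathcal L$. The dimension of $Y$ is $n+r$ or $n+r-1$.

\begin{lemma}\label{l_vertex}
If $\dim Y=n+r$ then for every small $\delta>0$ there is a divisor $\Theta'\geq0$ such that
$(Y,\Theta'+(1-\delta)\sum a_i\dv f_i)$ is klt. If $\dim Y=n+r-1$ then $R$ is a polynomial ring.
\end{lemma}
\begin{proof}
Suppose that $\phi$ is birational, and let $g=\sum_{P\in\Sigma}g_P$, or $g=1$ if $\Sigma$ is empty. On a high enough
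resolution $W'$ of $V\setminus B$, let $\Delta'$ be the crepant pullback of $\Delta_W$, and put
\[
\Psi=\Delta'-\delta\sum a_i\dv f_i+\eta\dv g,\qquad 0<\eta\ll\delta.
\]
A component of $\Delta'$ of coefficient one is either a zero of some $f_i$ or an element of $\Sigma$, and in the second
case it is a pole of $g$. So the coefficients of $\Psi$ are less than one. The only poles of $g$ on $Y$ are components of
$\Theta$, so the pushforward of $\Psi$ is at least $(1-\delta)\sum a_i\dv f_i$. As $M$ is nef and big over the affine
variety $Y$, there is a divisor $0\leq G\sim_\RR M$ such that $(W',\Psi+G)$ is sub-klt. Since $K_{W'}+\Psi+G\sim_\RR0$, the
pushforward of $\Psi+G$ is a klt boundary on $Y$.

Now suppose that $m=\dim Y=n+r-1$. A general hyperplane section $A$ of $V$ meets the fibre over the vertex $y$ in a finite
non-empty set. Let $x$ be a point of this set. The pair $(A,(1-\delta)\sum a_iS_i|_A)$ is klt, and $d>m-1$. By (3) of
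\eqref{l_local}, $A$ is smooth at $x$, and we may assume that $f_1,\dots,f_{m-1}$ are part of a system of coordinates.

The map of complete local rings $\hat\OO_{Y,y}\to\hat\OO_{A,x}$ is finite. Both rings are normal domains of dimension $m$,
so the map is injective and the trace splits it. Hence $\hat\OO_{Y,y}/(f_1,\dots,f_{m-1})$ is a direct summand of the
discrete valuation ring $\hat\OO_{A,x}/(f_1,\dots,f_{m-1})$. It is therefore normal of dimension one, and so regular. Thus
$Y$ is smooth at the vertex, and $R$ is a polynomial ring on homogeneous generators.
\end{proof}

\begin{lemma}\label{l_fano}
If the general fibre of $\phi$ is a point or a rational curve, then $X$ is of Fano type.
\end{lemma}
\begin{proof}
Let $U=X\setminus\Supp\Delta$. We claim that there is a finite set $\mathcal G\subset\OO(U)$ such that every log canonical
place of $(X,\Delta)$ is negative on some element of $\mathcal G$. It is enough to prove this on $\tilde X$, as we may then
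take the coefficients of the characteristic polynomials over $\CC(X)$.

The Laurent monomials in the $f_i$ of degree $0\in\Lambda_0$ are units on the inverse image of $U$. Put generators of this
group, and their inverses, into $\mathcal G$. Suppose that a log canonical place $v$ is zero on all of them. Writing
$f_i=\varphi_it^{u_i}$, we can find $\xi\in\QQ^r$ with $v(\varphi_i)+\xi\cdot u_i=0$ for all $i$. The valuation
\[
\hat v\Bigl(\sum\varphi_ut^u\Bigr)=\min_u\bigl(v(\varphi_u)+\xi\cdot u\bigr)
\]
has $a(\hat v)=0$ and $\hat v(f_i)=0$. So, up to scaling, it is an element $P$ of the finite set $\Sigma$ associated to
$\mathcal L=\{0,\pm\Phi_i\}$. For each such $P$ we add to $\mathcal G$ a function of degree zero which is the product of a
positive power of $g_P$ and a Laurent monomial in the $f_i$. This proves the claim.

Add to $\mathcal G$ the constant $1$ and a transcendence basis of $\OO(U)$. Take a projective log resolution $X''$ on which
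$N'=-\min_{g\in\mathcal G}\dv g$ is base point free, and let $\Delta''$ be the crepant pullback of $\Delta$. For small
$\eta>0$ the pair $(X'',\Delta''-\eta N')$ is klt and admissible over $X$. It remains to show that $M+\eta N'$ is big.

If $\phi$ is birational, or if a component of $\Theta$ dominates $Y$, then $\OO(U)$ has transcendence degree $n$ and $N'$ is
big. So suppose that $N'$ is not big. Then it defines a map with image of dimension $n-1$. The general fibre
$C\simeq\PP^1$ of $\phi$ is disjoint from $\Delta_V$, so $M_V\cdot C=2$. The components of a general fibre of the map
defined by $N'$ are images of such curves. Hence $M\cdot(N')^{n-1}>0$, and $M+\eta N'$ is big.
\end{proof}

\section{Complexity via the Cox ring}\label{s_cox}

\begin{proposition}\label{p_threshold}
Let $X$ be a $\QQ$-factorial projective Mori dream space such that $Y=\Spec\Cox(X)$ is klt. Let $x_1,\dots,x_k$ be
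non-constant homogeneous elements of the Cox ring, with divisors $S_i$ on $X$, and let $\mathfrak a$ be the ideal which they
generate.

If $(X,\Delta)$ is log canonical, $-(K_X+\Delta)$ is nef and $\sum a_iS_i\leq\Delta$, where $a_i\geq0$, then
$\sum a_i\leq\lct(Y,\mathfrak a)$. Equality holds for some such $a_i$ and $\Delta$, with $K_X+\Delta\sim_\QQ0$.
\end{proposition}
\begin{proof}
We begin with a version for pairs of the criterion of \cite{GOST15,KO15}. Let $\Delta_1=\sum a_iS_i$ and
$L=-(K_X+\Delta_1)$. We claim that $(Y,\sum a_i\dv x_i)$ is log canonical if and only if:
\begin{itemize}
\item[$(*)$] for every divisorial valuation $v$ of $X$ there is a divisor $0\leq G\sim_\RR L$ such that $v(G)$ is at most
the log discrepancy $a(v,X,\Delta_1)$.
\end{itemize}

Log canonicity may be checked on valuations which are invariant under the torus acting on $Y$. On homogeneous elements these
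are given by
\[
v_\xi(x)=v(D_x)+\xi(\deg x),
\]
where $D_x$ is the divisor of $x$ on $X$, $v$ is a non-negative rational multiple of a divisorial valuation, and
$\xi\in\Hom(\Cl(X),\QQ)$. The valuation $v_\xi$ has a centre on $Y$ exactly when it is non-negative on a set of homogeneous
generators $y_j$ of the Cox ring.

Its log discrepancy is $a(v,X,\Delta_1)+\xi(L)$. To see this, choose any $G\sim_\RR L$, not necessarily effective. The
sub-pair on $Y$ which corresponds to $\Delta_1+G$ is crepant, up to a finite cover, to a toric bundle over $(X,\Delta_1+G)$
with its toric boundary. So $v_\xi$ has log discrepancy $a(v,X,\Delta_1+G)$ for this sub-pair. Removing $G$ adds
$v(G)+\xi(L)$.

Thus the pair on $Y$ is log canonical if and only if, for every $v$, the inequalities $\xi(\deg y_j)\geq-v(D_{y_j})$ imply
$\xi(L)\geq-a(v,X,\Delta_1)$. This clearly follows from $(*)$. Conversely, by linear programming duality it gives a divisor
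$G=\sum b_jD_{y_j}$ as in $(*)$. This proves the claim.

Let $\Delta$ be as in the statement. Then $-(K_X+\Delta)$ is semiample, so $(*)$ holds, with $G$ the sum of $\Delta-\Delta_1$
and a general effective divisor $\RR$-linearly equivalent to $-(K_X+\Delta)$. Hence $(Y,\sum a_i\dv x_i)$ is log canonical,
and $\sum a_i\leq\lct(Y,\mathfrak a)$.

For the converse we use the summation formula for multiplier ideals \cite{Takagi06}, \cite[Corollary 2]{JM08}. On a
$\QQ$-Gorenstein variety it reads
\[
\mathcal J(Y,\mathfrak a^t)=\sum_{a_1+\dots+a_k=t}\mathcal J\Bigl(Y,\sum a_i\dv x_i\Bigr).
\]
If $t<\lct(Y,\mathfrak a)$ then the left hand side is trivial, so one of the summands is trivial at the vertex. As it is
homogeneous, it is trivial everywhere. The vectors $(a_i)$ for which $(Y,\sum a_i\dv x_i)$ is log canonical form a rational
polytope. So this polytope contains a rational point with $\sum a_i=\lct(Y,\mathfrak a)$, and $(*)$ holds there.

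The section ring of $L$ is finitely generated. So, for a large and divisible $l$, $(*)$ says that
$v(|lL|)\leq l\,a(v,X,\Delta_1)$ for all $v$. If $G\in|lL|$ is general, then $\Delta=\Delta_1+G/l$ has the required
properties.
\end{proof}

\section{An irrational example}\label{s_example}

We first realise the values in \eqref{c_ade}. Toric varieties and the quadric threefold give $0$ and $1$. Let $g(x,y,z)$ be
the usual equation of a singularity of type $D_4$, $E_6$, $E_7$ or $E_8$. It is homogeneous of degree $l=6$, $12$, $18$ or
$30$ for the weights $(3,2,2)$, $(6,4,3)$, $(9,6,4)$ or $(15,10,6)$. Add two variables $s$ and $t$ of weight one. Let $X$ be a
quasi-smooth hypersurface of degree $l$ in the resulting weighted projective space, whose equation restricts to $g$ on
$s=t=0$. For instance we may take $g+s^l+t^l$.

The affine cone $Y$ is an isolated hypersurface singularity of dimension four. So it is factorial, and the complement of the
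vertex is simply connected. The group $\mathbb G_m$ acts freely outside the subset $s=t=0$, which has codimension two. It
follows that $\Cl(X)=\mathbb Z$, that $Y=\Spec\Cox(X)$, and that the smooth locus of $X$ is simply connected.

On a general surface section through the vertex, $s$ and $t$ are linear forms in $x$, $y$ and $z$. Substituting them changes
$g$ by terms of higher weight, so the type of the singularity is unchanged. By \eqref{c_ade}, $\gamma(X)$ is $3/2$, $5/3$,
$7/4$ or $11/6$ respectively.

\begin{proposition}
Let $X\subset\PP(1,1,2,2,3)$ be a very general sextic. Then $\gamma(X)=3/2$, and no finite cover of $X$ which is \'etale in
codimension one is stably rational.
\end{proposition}
\begin{proof}
This is the case $D_4$ above. As the smooth locus is simply connected, the only such cover is $X$ itself. By a theorem of
Okada \cite{Okada19}, $X$ is not stably rational.
\end{proof}

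Prokhorov \cite{Prokhorov24} shows that every quasi-smooth member of this family is irrational.

\section{Proofs}

\begin{proof}[Proof of \eqref{t_torus}]
If the decomposition is empty then $c=n=z$, and the result follows from \eqref{l_vertical}. Otherwise we apply
\S\ref{s_torus}. Let $\tilde Z$ be the base of the maximal rationally connected fibration of $\tilde X$. It dominates $Z$, so
$c<\dim\tilde Z+1$. By \eqref{l_bundle}, $\dim\tilde Z\leq c<z+1$. Hence $\dim\tilde Z=z\leq c$.

By \eqref{p_split}, the torus $\mathbb T=\mathbb G_m^m$ acts on $Y$ by scaling the coordinates. The group $H$ multiplies each
coordinate by an element of $\CC(\tilde Z)$, so it commutes with $\mathbb T$. Therefore $\mathbb T$ acts birationally on $X$.
Its vector fields are regular on $\hat X$, which is smooth and agrees with $Y$ in codimension one. So they are regular on the
smooth locus of $X$, and the action is regular by \eqref{l_regular}.

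A general orbit is dense in a fibre of $X\dashrightarrow Z$. Hence the image of $\mathbb T$ in the automorphism group of $X$
has dimension $n-z$. The horizontal invariant prime divisors are the images of $D_1,\dots,D_m$, and the statements about $D$
follow from \eqref{p_split}.

Suppose that $z=1$. The line bundles in \eqref{p_split} have degree zero on the elliptic curve $\tilde Z$. So
$G=Y\setminus\bigcup D_j$ is a semi-abelian variety, and it acts on $Y$. The birational action of $H$ on $G$ is defined in
codimension one, so it is regular, by Weil's extension theorem. It commutes with $\mathbb T$, and it induces translations of
$\tilde Z$ because $Z$ is not rational. An automorphism of the variety $G$ is the composition of a translation and a group
automorphism, and a group automorphism which is trivial on $\mathbb T$ and on $\tilde Z$ is trivial. Thus $H$ is a subgroup of
$G$. By \eqref{l_regular} again, $G/H$ acts on $X$, with a dense free orbit.
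\end{proof}

\begin{proof}[Proof of \eqref{t_two}]
If $X$ is not rationally connected then $c<2\leq z+1$, and \eqref{t_torus} applies and gives $z=1$. So assume that $X$ is
rationally connected. If the decomposition is empty then $X=\PP^1$ and we are in case (2).

Otherwise $R$ is finitely generated by \eqref{l_finite}. If $\dim R=n+r$ then the statements about $R$ follow from
\eqref{l_vertex} and (1) of \eqref{l_local}, on letting $\delta$ tend to zero. If $\dim R=n+r-1$ then $R$ is a polynomial ring
by \eqref{l_vertex}, and $e=1\leq2/(2-c)$ since $c\geq0$ by \eqref{t_torus}.

We have $X_S=\Proj\bigoplus_lR_{lS}$. The class of $S$ lies in the interior of the cone spanned by the degrees of $R$, so
$\dim X_S=\dim R-r$. Write $R$ as the quotient of a $\Lambda$-graded polynomial ring $A$ in $\dim R+e-1$ variables. Then $X_S$
is a closed subvariety of the projective toric variety $\Proj\bigoplus_lA_{lS}$, of codimension $e-1\leq c/(2-c)$. If $R$ is a
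polynomial ring then $X_S$ is this toric variety.

If $\dim X_S=n$ then $S$ is big, so the map to its ample model is a birational contraction. By \eqref{l_fano}, we are in case
(1).

Suppose that $\dim X_S=n-1$. The remaining assertions do not involve $\Lambda$, so we may assume that $\Lambda$ is generated by
the $S_i$. Then the complement of $\bigcup S_i$ in $Y$ is an $H$-torsor over an open subset of $X_S$, and it pulls back to an
open subset of $\hat X$. So the general fibre of $\psi$ is birational to the general fibre $C$ of $\phi$. We have
$K_V\cdot C=-(\Theta+M_V)\cdot C\leq0$. If $C$ is rational then we are in case (2), by \eqref{l_fano}. Otherwise $C$ has genus
one and we are in case (3).
\end{proof}

\begin{proof}[Proof of \eqref{t_formula}]
$X$ is a Mori dream space by \cite{BCHM10}, and $Y$ is klt by \cite{GOST15,KO15}. If the divisors $S_i$ of a decomposition
generate $\Lambda$, then their equations lie in $\mm_\Lambda$. So $d\leq\lct(Y,\mm_\Lambda)$, by \eqref{p_threshold}.
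Conversely, apply \eqref{p_threshold} to homogeneous generators of $\mm_\Lambda$ with degrees in $\Lambda$. We obtain a
decomposition with $d=\lct(Y,\mm_\Lambda)$ and $r\leq\rank\Lambda$. This proves the formula for $c(X)$.

The sum of the coefficients of $\Delta$ is the largest value of $d$ over all of its decompositions. So the same argument, with
$\mm$ in place of $\mm_\Lambda$, proves the formula for $\gamma(X)$.
\end{proof}

\begin{proof}[Proof of \eqref{c_ade}]
For singularities of type $A$, $D$, $E_6$, $E_7$ and $E_8$, the largest coefficient $h$ of the fundamental cycle is $1$, $2$,
$3$, $4$ and $6$. So in the singular cases the table asserts that $\gamma(X)=2-1/h$.

Suppose that $(X,\Delta)$ is log canonical, $-(K_X+\Delta)$ is nef, and the absolute complexity is $\gamma<2$. The decomposition
of $\Delta$ into prime divisors has complexity $c=\gamma-(\rho-r)$, and it is not empty.

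If $X$ were not rationally connected then $c\geq1$ by \eqref{t_torus}, so that $r=\rho$. A fibre of $X\dashrightarrow Z$ would
then lie in the span of the $S_i$, and its pullback to $V$ would be numerically a multiple of $B$. This contradicts
\eqref{l_flat}. So $X$ is rationally connected. If $r<\rho$ then $c<1$, and $\hat X$ agrees with an affine space in codimension
one, by \eqref{l_bundle}. Then every divisor on $X$ pulls back to the divisor of a homogeneous function, so $\Lambda=\Cl(X)$, a
contradiction. Thus $r=\rho$ and $c=\gamma$.

We apply \eqref{t_two} with $\Lambda=\Cl(X)$. The Cox ring has dimension $n+\rho$, so we are in case (1). The canonical divisor
of $\hat X$ is the pullback of $K_X$, which is trivial as $K_X\in\Lambda$. So $Y=\Spec\Cox(X)$ is Gorenstein, and its general
surface section is smooth or Du Val. In the second case \eqref{l_vertex} and (2) of \eqref{l_local} give $\gamma\geq2-1/h$. In
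either case $\gamma\geq0$.

Conversely, suppose that the class group and the Cox ring are finitely generated, and that the vertex is smooth or compound Du
Val. By inversion of adjunction $Y$ is klt. If it is smooth then $\lct(Y,\mm)=\dim Y$. Otherwise the threshold of the maximal
ideal on the surface section is $1/h$, and inversion of adjunction gives $\lct(Y,\mm)\geq\dim Y-2+1/h$.

A proper variety with finitely generated class group and Cox ring is isomorphic in codimension one to a $\QQ$-factorial
projective variety $X_1$ \cite[2.3]{AHL10}. By \eqref{p_threshold} there is a log canonical pair $(X_1,\Delta_1)$ with
$K_{X_1}+\Delta_1\sim_\QQ0$, whose absolute complexity is at most $0$ or $2-1/h$ respectively. Its strict transform on $X$ has
the same properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHL10} M.~Artebani, J.~Hausen and A.~Laface, \emph{On Cox rings of K3 surfaces}, Compos. Math. \textbf{146} (2010), 964--998.

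\bibitem{Artin66} M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem{Birkar12} C.~Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES \textbf{115} (2012), 325--368.

\bibitem{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon and J.~M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{BZ16} C.~Birkar and D.-Q.~Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES \textbf{123} (2016), 283--331.

\bibitem{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem{BMSZ18} M.~Brown, J.~M\textsuperscript{c}Kernan, R.~Svaldi and H.~Zong, \emph{A geometric characterization of toric varieties}, Duke Math. J. \textbf{167} (2018), 923--968; arXiv:1605.08911.

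\bibitem{CP19} F.~Campana and M.~P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019), 1--49.

\bibitem{DLB20} S.~Druel and F.~Lo Bianco, \emph{Numerical characterization of some toric fiber bundles}, arXiv:2003.13818.

\bibitem{ELY25} J.~Enwright, J.~Li and J.~I.~Y\'a\~nez, \emph{Complexity one varieties are cluster type}, arXiv:2504.17369.

\bibitem{Fujita83} T.~Fujita, \emph{Semipositive line bundles}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{30} (1983), 353--378.

\bibitem{GOST15} Y.~Gongyo, S.~Okawa, A.~Sannai and S.~Takagi, \emph{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. \textbf{24} (2015), 159--182.

\bibitem{GHS03} T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

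\bibitem{HM07} C.~Hacon and J.~M\textsuperscript{c}Kernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem{JM08} S.-Y.~Jow and E.~Miller, \emph{Multiplier ideals of sums via cellular resolutions}, Math. Res. Lett. \textbf{15} (2008), 359--373.

\bibitem{KO15} Y.~Kawamata and S.~Okawa, \emph{Mori dream spaces of Calabi--Yau type and log canonicity of Cox rings}, J. Reine Angew. Math. \textbf{701} (2015), 195--203.

\bibitem{Kollaretal} J.~Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{MS21} J.~Moraga and R.~Svaldi, \emph{A geometric characterization of toric singularities}, arXiv:2108.01717.

\bibitem{Nakayama04} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, 2004.

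\bibitem{Okada19} T.~Okada, \emph{Stable rationality of orbifold Fano 3-fold hypersurfaces}, J. Algebraic Geom. \textbf{28} (2019), 99--138.

\bibitem{Pearson26} H.~Pearson, \emph{The maximum Cox complexity of a Fano-type variety and the Mukai conjecture}, arXiv:2604.25023.

\bibitem{Prokhorov24} Yu.~Prokhorov, \emph{On the birational geometry of sextic threefold hypersurface in $\PP(1,1,2,2,3)$}, arXiv:2412.05120.

\bibitem{Shokurov00} V.~V.~Shokurov, \emph{Complements on surfaces}, J. Math. Sci. \textbf{102} (2000), 3876--3932.

\bibitem{Takagi06} S.~Takagi, \emph{Formulas for multiplier ideals on singular varieties}, Amer. J. Math. \textbf{128} (2006), 1345--1362.

\bibitem{Zhang05} Q.~Zhang, \emph{On projective varieties with nef anticanonical divisors}, Math. Ann. \textbf{332} (2005), 697--703.

\bibitem{Zhu25} Y.~Zhu, \emph{On quasi-Albanese morphisms for log canonical Calabi--Yau pairs}, arXiv:2511.14580.

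\end{thebibliography}

\end{document}
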